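\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\pgc}{\textsc{Partial Grundy Coloring}\xspace}
\newcommand{\rows}{\textsc{Rainbow Rows}\xspace}
\newcommand{\sat}{\textsc{3-SAT}\xspace}

\title{A Quadratic Exponent for Partial Grundy Coloring}
\author{Claude}
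\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partial Grundy coloring is a proper coloring in which every color class has a vertex adjacent to all the earlier classes. These colorings describe the worst case of greedy heuristics that open a new color only when forced to. \pgc asks whether a graph with $n$ vertices and $m$ edges has such a coloring with at least $k$ colors.

Agrawal, Lokshtanov, Panolan, Saurabh and Verma (STACS 2025) proved that the problem is fixed-parameter tractable. Their deterministic algorithm takes time $2^{\OO(k^5)}n^{\OO(1)}$, and their randomized one takes time $2^{\OO(k^4)}n^{\OO(1)}$. We give a deterministic algorithm for all graphs with running time $2^{\OO(k^2)}(n+m)$. We also reduce \sat with $M$ clauses to bipartite instances with $k=\OO(\sqrt M)$. Hence $k^2$ cannot be replaced by $k^{2-\varepsilon}$ for any $\varepsilon>0$, unless \sat on $N$ variables can be solved in time $2^{\OO(N^{1-\varepsilon'})}$ for some $\varepsilon'>0$. The algorithm rests on a structural theorem which lets us confine the search to $2^{\OO(k^2)}$ induced subgraphs with $2^{\OO(k)}$ vertices each.
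\end{abstract}

\section{Introduction}

A \emph{proper coloring} of a graph partitions its vertices into independent sets. A simple way to find one is to visit the vertices in some order and to open a new color only when the current vertex has a neighbor of every color used so far. The \emph{first-fit} rule always takes the smallest color that is free, while the \emph{any-available} rule may take any free color that is already open. The worst case of the first rule is the subject of \textsc{Grundy Coloring}. This paper is about the worst case of the second.

A proper coloring with colors $1,\dots,r$ is a \emph{partial Grundy coloring} if, for each $i\le r$, some vertex of color $i$ has a neighbor of every color smaller than $i$. In \pgc, the input is a graph $G$ and a positive integer $k$, and we must decide whether $G$ has a partial Grundy coloring with at least $k$ colors. The notion is due to Erd\H{o}s et al.~\cite{EHLP}, and Shi et al.~\cite{Shi} proved that the problem is NP-hard.

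The parameterized study of the problem starts from an observation of Effantin et al.~\cite{EGT}: a yes-instance has a certificate on at most $k(k+1)/2$ vertices, so brute force takes time $n^{\OO(k^2)}$. Aboulker et al.~\cite{ABKS} showed that the problem is fixed-parameter tractable (FPT) on $K_{t,t}$-free graphs, and that \textsc{Grundy Coloring} is W[1]-hard on general graphs. Agrawal et al.~\cite{ALPSV} then proved that \pgc is FPT on all graphs. Their running times, which are the best that we know of, are $2^{\OO(k^5)}n^{\OO(1)}$ deterministically and $2^{\OO(k^4)}n^{\OO(1)}$ with randomization. For $d$-degenerate graphs they obtain $2^{\OO(k^2(d+\log k))}n^{\OO(1)}$. Each of these exponents grows faster than the size of the certificate, which suggests two questions.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Question 1:} Is there an FPT algorithm whose exponent is linear in the size of the certificate, that is, $\OO(k^2)$?

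\smallskip
\textbf{Question 2:} Can the exponent be a smaller power of $k$?
\end{minipage}}
\end{center}

We show that the answer to Question 1 is yes, and that the answer to Question 2 is no under a weak form of the Exponential Time Hypothesis (ETH).

\subsection{Our Results, Methods and Overview}

Our main result answers Question 1 with a linear dependence on the size of the graph.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that solves \pgc on graphs with $n$ vertices and $m$ edges in time $2^{\OO(k^2)}(n+m)$. On a yes-instance it outputs a partial Grundy coloring with at least $k$ colors.
\end{theorem}

A certificate consists of $k$ disjoint independent sets of size at most $k$, each with a \emph{dominator} that has neighbors in all the earlier sets. Agrawal et al.\ reduce to a graph that has maximum degree $k^3$ once the edges of $\OO(k^3)$ bicliques are deleted. For every color they guess a side of every biclique, and then a member of an independence covering family. The first of these guesses alone costs $2^{\OO(k^4)}$.

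We proceed differently. Once the dominators are known, the color classes interact only through disjointness, and color coding~\cite{AYZ} enforces disjointness at a cost of $2^{\OO(k^2)}$. This gives an algorithm with running time $2^{\OO(k^2)}n^{\OO(k)}$, which is fast enough when $n=2^{\OO(k)}$. The main task is therefore to shrink the graph to this size. We need some terminology to state the tool for it.

Let $\PP$ be a partition of $V(G)$ into nonempty independent sets, called \emph{parts}. Its \emph{quotient} is the graph $H$ on $\PP$ in which two parts are adjacent if all edges between them are present in $G$. An edge of $G$ is \emph{light} if the parts of its ends are nonadjacent in $H$, and its ends are then \emph{light neighbors}. We call $\PP$ \emph{$d$-uniform} if every vertex has at most $d$ light neighbors in each part. A part is \emph{large} if it has more than $k^3$ vertices. A \emph{container} is a possibly empty independent set of $H$ that consists of large parts. A container $C$ \emph{fits} an independent set $S$ of $H$ if $C$ contains every large part of $S$ and $S\cup C$ is independent in $H$.

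\begin{theorem}[Structural result]\label{thm:structure}
Given $G$ and $k$, in time $2^{\OO(k)}(n+m)$ one can compute one of the following:
\begin{itemize}
\item[(i)] a partial Grundy coloring of $G$ with at least $k$ colors, or
\item[(ii)] a $k^2$-uniform partition $\PP$ with at most $k^44^k$ parts, its quotient $H$, and a family $\CC$ of at most $4^k$ containers such that every independent set of $H$ is fitted by a member of $\CC$.
\end{itemize}
\end{theorem}

The proof begins with the greedy scan of Agrawal et al.~\cite[Algorithm~1]{ALPSV}, applied to one independent set and the rest of the graph. The resulting partition resembles those of the near-uniform graphs of Gajarsk\'y et al.~\cite{GHLOR}. The new point is the bound of $4^k$ on the number of containers, although $H$ may itself have exponentially many vertices. We borrow the word ``container'' from the method that goes back to Kleitman and Winston~\cite{KW}.

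With Theorem~\ref{thm:structure}, guessing a container for every color costs only $4^{k^2}$. After this guess, a dominator can be exchanged for any vertex of the same part that has suitable light neighbors and is far from the certificate along light edges. So $2^{\OO(k)}$ candidates for the dominators suffice. A second exchange argument does the same for their neighbors. Theorem~\ref{thm:main} also improves the bound of~\cite{ALPSV} for $d$-degenerate graphs, for every $d$.

Our second result addresses Question 2.

\begin{theorem}\label{thm:lower}
There is a polynomial-time reduction that maps a $3$-CNF formula with $M\ge1$ clauses to an equivalent instance $(G,k)$ of \pgc with $k=\OO(\sqrt M)$. The graph $G$ is bipartite, has $\OO(k^2)$ vertices, and has maximum degree $k-1$.
\end{theorem}

Such a reduction would traditionally be stated as a tight bound under ETH. However, subexponential algorithms for \sat have recently been reported; see Molter~\cite{Molter} and Kundu et al.~\cite{KPSXZ} for discussion. We therefore use the \emph{Weak ETH} (see~\cite{Molter}), which to our knowledge is not affected by these reports. It says that there is no $\varepsilon>0$ for which \sat on $N$ variables can be solved in time $2^{\OO(N^{1-\varepsilon})}$.

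\begin{corollary}\label{cor:lower}
The following hold even for bipartite graphs.
\begin{itemize}
\item[(a)] Under the Weak ETH, there is no $\varepsilon>0$ for which \pgc can be solved in time $2^{\OO(k^{2-\varepsilon})}n^{\OO(1)}$.
\item[(b)] If \pgc can be solved in time $2^{o(k^2)}n^{\OO(1)}$, then \sat with $M$ clauses can be solved in time $2^{o(M)}$.
\end{itemize}
\end{corollary}

Thus the power of $k$ in Theorem~\ref{thm:main} is optimal under the Weak ETH. We do not prove a converse to (b), so we leave open whether a failure of ETH yields running time $2^{o(k^2)}n^{\OO(1)}$.

The reduction splits the variables into $\OO(\sqrt M)$ groups that share colors. We take this idea from the lower bound of Kowalik and Soca{\l}a~\cite{KS} for list edge coloring; see also~\cite{CPS}. The resulting list coloring instance is laid out in $\OO(\sqrt M)$ rows. One dominator per row then forces the row to display a prescribed set of colors.

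\section{Preliminaries}

\noindent\emph{Notation.} We write $[r]=\{1,\dots,r\}$. Graphs are finite and simple and are given by adjacency lists, and running times refer to the word RAM. The neighborhood of $v$ in $G$ is $N_G(v)$, or $N(v)$ for short, and $G[X]$ is the subgraph induced by $X$. A vertex is \emph{complete} to a set if it is adjacent to all its members. A set $A$ is complete to $B$ if every vertex of $A$ is complete to $B$. Clauses of a $3$-CNF formula have at most three literals.

\medskip
\noindent\emph{Known tools.} We use three published results. The last one is needed only for Corollary~\ref{cor:lower}(a).

\begin{proposition}[Naor, Schulman and Srinivasan~\cite{NSS}]\label{prop:hash}
Given $n$ and $s$, in time $2^{\OO(s)}n^{\OO(1)}$ one can construct a family of functions $[n]\to[s]$ such that, for every $X\subseteq[n]$ with $|X|\le s$, some member is injective on $X$.
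\end{proposition}

\begin{proposition}[Tsukiyama et al.~\cite{TIAS}]\label{prop:mis}
The maximal independent sets of a graph can be listed with polynomial delay.
\end{proposition}

\begin{proposition}[Sparsification~\cite{IPZ}, with the bound of~\cite{CIP}]\label{prop:sparse}
There is a constant $c\ge1$ with the following property. Given a $3$-CNF formula on $N$ variables and $\delta\in[1/N,1]$, in time $2^{\delta N}N^{\OO(1)}$ one can write it as a disjunction of at most $2^{\delta N}$ formulas in $3$-CNF, each with $\OO(\delta^{-c}N)$ clauses.
\end{proposition}

\section{Faster FPT Algorithm for Partial Grundy Coloring}

In this section we assume that $G$ is nonempty and $k\ge2$, as the other cases are trivial. We begin with the certificate used in~\cite{EGT,ALPSV}.

\begin{definition}
A \emph{$k$-witness} in $G$ is a sequence $(Q_1,\dots,Q_k)$ of pairwise disjoint independent sets in which each $Q_i$ contains a vertex, its \emph{dominator}, with a neighbor in each of $Q_1,\dots,Q_{i-1}$.
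\end{definition}

A $k$-witness in an induced subgraph of $G$ is clearly a $k$-witness in $G$.

\begin{observation}[\cite{EGT,ALPSV}]\label{obs:extend}
The graph $G$ has a partial Grundy coloring with at least $k$ colors if and only if it has a $k$-witness. A witness can be extended to such a coloring in linear time.
\end{observation}

\begin{proof}
The first $k$ classes of such a coloring form a witness. Conversely, give color $i$ to $Q_i$ and color the other vertices by first-fit. The first vertex to receive a color $i>k$ has neighbors of all smaller colors.
\end{proof}

For the exchange arguments, we record which neighbor serves which dominator.

\begin{definition}
A \emph{$k$-table} is an array $(w_{i,j})_{1\le j\le i\le k}$ of vertices, with row index $i$ and column index $j$, such that:
\begin{itemize}
\item[(T1)] $w_{i,i}$ is adjacent to $w_{i,j}$ whenever $j<i$;
\item[(T2)] entries in different columns are distinct;
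\item[(T3)] no two entries in the same column are adjacent (they may be equal).
\end{itemize}
\end{definition}

The columns of a $k$-table form a $k$-witness whose dominators are the diagonal entries. Conversely, a witness gives a table: take the dominator of $Q_i$ as $w_{i,i}$ and one of its neighbors in $Q_j$ as $w_{i,j}$. A table has at most $k^2$ cells, and each column has at most $k$. The next observation will be used to fill a single cell.

\begin{observation}\label{obs:fresh}
Let $\PP$ be a $k^2$-uniform partition with quotient $H$, and let $Y$ be a set of more than $k^3$ vertices of one part $A$. Let $U$ be a set of at most $k^2$ vertices. Let $Q$ be a set of at most $k-1$ vertices whose parts are not adjacent to $A$ in $H$. Then some vertex of $Y\setminus U$ has no neighbor in $Q$.
\end{observation}

\begin{proof}
All edges between $Q$ and $A$ are light. So at most $k^2+(k-1)k^2=k^3$ vertices of $Y$ belong to $U$ or have a neighbor in $Q$.
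\end{proof}

Section~\ref{sec:structure} proves Theorem~\ref{thm:structure}. Section~\ref{sec:algorithm} uses only its statement and can be read first.

\subsection{Partitions and Containers: Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

We construct the partition and the containers separately.

\begin{lemma}\label{lem:partition}
In time $2^{\OO(k)}(n+m)$ one can find a $k$-witness, or a $k^2$-uniform partition with at most $k^44^k$ parts.
\end{lemma}

\begin{lemma}\label{lem:containers}
Given such a partition and its quotient $H$, in time $2^{\OO(k)}(n+m)$ one can find a $k$-witness, or a family of at most $4^k$ containers such that every independent set of $H$ is fitted by one of them.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Apply Lemma~\ref{lem:partition}, compute $H$ by counting the edges between each pair of parts, and apply Lemma~\ref{lem:containers}. If either lemma returns a witness, Observation~\ref{obs:extend} gives outcome~(i). Otherwise we have outcome~(ii).
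\end{proof}

The first step towards Lemma~\ref{lem:partition} is the following claim. Its proof is the greedy argument of~\cite{ALPSV} for bipartite graphs, which in fact needs only one of the two sides to be independent.

\begin{claim}\label{clm:blocks}
Given an independent set $I$, in time $2^{\OO(k)}(n+m)$ one can find a $k$-witness, or a partition of $I$ into at most $2^k$ nonempty \emph{blocks} with the following property:
\begin{itemize}
\item[$(*)$] every vertex of $G$ with more than $k^2$ neighbors in a block is complete to that block.
\end{itemize}
\end{claim}

\begin{proof}
Write $N_I(v)=N(v)\cap I$. Scan the vertices $v\in V(G)\setminus I$ in nonincreasing order of $|N_I(v)|$. We maintain vertices $y_1,\dots,y_r$ and disjoint sets $S_1,\dots,S_r\subseteq I$ with union $P$, starting with $r=0$. If $N_I(y_h)\subseteq P\cup N(v)$ for some $h\le r$, we skip $v$. Otherwise we set $y_{r+1}=v$, form $S_{r+1}$ by taking one vertex from each of the sets $N_I(y_h)\setminus(P\cup N(v))$ with $h\le r$, and increase $r$.

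The sets $S_h\cup\{y_h\}$ are independent and pairwise disjoint, and $y_h$ has a neighbor in $S_{h'}$ for every $h'>h$. So if $r$ reaches $k$, we stop and return these sets in reverse order as a $k$-witness.

Otherwise the scan ends with $r\le k-1$ and $|P|\le k^2$. For this final $P$, let $R_h=N_I(y_h)\setminus P$. Every $v\notin I$ has an index $h$ such that
\[
R_h\subseteq N_I(v)\qquad\text{and}\qquad |N_I(v)|\le|N_I(y_h)|.
\]
Indeed, if $v$ was chosen, we take its own index. If it was skipped, we take the index that caused the skip, and use the order of the scan and the fact that $P$ only grows. For this $h$,
\[
|N_I(v)\setminus R_h|=|N_I(v)|-|R_h|\le|N_I(y_h)|-|R_h|\le|P|\le k^2 .
\]
Put two vertices of $I$ in the same block if they belong to exactly the same sets among $R_1,\dots,R_r$. There are at most $2^r$ blocks. A block is either contained in $R_h$, and then $v$ is complete to it, or disjoint from $R_h$, and then $v$ has at most $k^2$ neighbors in it. Vertices of $I$ have no neighbors in any block, so $(*)$ holds.

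The test for $v$ takes time $\OO(k(1+|N(v)|))$: for each $h$, count the neighbors of $v$ in $N_I(y_h)\setminus P$ and compare with the size of that set. These sets change at most $k$ times, and the time bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Color $G$ by first-fit. If at least $k$ colors are used, the first $k$ classes form a witness. Otherwise apply Claim~\ref{clm:blocks} to each class. Unless a witness is found, we get a partition of $V(G)$ into $b\le k2^k$ independent blocks that satisfy $(*)$.

Consider an ordered pair $(A,B)$ of distinct blocks such that $A$ is not complete to $B$. Let $Z_{A,B}$ be the set of vertices of $A$ that are complete to $B$. Some $u\in B$ is not complete to $A$, and $Z_{A,B}\subseteq N(u)\cap A$. Hence $|Z_{A,B}|\le k^2$ by $(*)$. Let $Z$ be the union of all these sets. Let $\PP$ consist of the singletons $\{z\}$ with $z\in Z$ and the nonempty sets $A\setminus Z$, where $A$ is a block. Then
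\[
|\PP|\le b+k^2b(b-1)\le k^2b^2\le k^44^k .
\]

To check uniformity, suppose that $v$ has more than $k^2$ neighbors in some part. That part is $B\setminus Z$ for a block $B$, and $v$ is complete to $B$ by $(*)$. If $v\in Z$, then the part $\{v\}$ is complete to $B\setminus Z$. If $v\notin Z$, then the block $A$ of $v$ is complete to $B$, since otherwise $v\in Z_{A,B}$. In both cases no edge from $v$ to $B\setminus Z$ is light. So $\PP$ is $k^2$-uniform.

All the sets $Z_{A,B}$ can be read off from the numbers of neighbors of each vertex in each block, within the stated time.
\end{proof}

We turn to Lemma~\ref{lem:containers}, and fix $\PP$ and $H$. We will show that a graph that needs many containers has the following structure.

\begin{definition}
An \emph{$r$-ladder} is a sequence $(X_1,C_1),\dots,(X_r,C_r)$ of parts $X_i$ and containers $C_i$ such that, in $H$, each $X_i$ has no neighbor in $C_i$ and has a neighbor in $C_j$ for every $j<i$.
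\end{definition}

\begin{claim}\label{clm:ladder}
From a $k$-ladder one can compute a $k$-table in time $k^{\OO(1)}(n+m)$.
\end{claim}

\begin{proof}
For $j<i$, the part $X_i$ has a neighbor in $C_j$ and $X_j$ does not. So $X_1,\dots,X_k$ are distinct. Choose any $w_{i,i}\in X_i$ for each $i$, and fill the remaining cells one at a time. For the cell $(i,j)$, take a part $A\in C_j$ adjacent to $X_i$. The entries already in column $j$ lie in parts from $\{X_j\}\cup C_j$, and none of these parts is adjacent to $A$. As $A$ is large, Observation~\ref{obs:fresh} gives a vertex $w_{i,j}\in A$ that differs from all entries so far and has no neighbor in column $j$. It is adjacent to $w_{i,i}$ because $A$ is complete to $X_i$.
\end{proof}

A container is \emph{maximal} if it is not properly contained in another container.

\begin{claim}\label{clm:maximal}
Let $r\ge1$ and let $\MM$ be a family of more than $2^{r-1}$ maximal containers. Then there is an $r$-ladder whose containers belong to $\MM$.
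\end{claim}

\begin{proof}
We use induction on $r$. Take distinct $M,M'\in\MM$. By maximality there is a part $A\in M\setminus M'$, and it has a neighbor $B\in M'$. No container has both $A$ and $B$. So one of them, which we call $X_r$, is missing from at least half of the members of $\MM$. Let $\MM'$ be the family of these members. As $X_r$ is large, maximality shows that each member of $\MM'$ contains a neighbor of $X_r$.

Let $C_r\in\{M,M'\}$ be the container that has $X_r$. It contains no neighbor of $X_r$, which settles the case $r=1$. If $r\ge2$, then $|\MM'|>2^{r-2}$. We apply induction to $\MM'$ and append $(X_r,C_r)$ to the resulting ladder.
\end{proof}

Maximal containers do not suffice, because a part that is not large may have neighbors in them. The next claim handles this. The \emph{trace} of a part $X$ on a container $M$ is $N_H(X)\cap M$.

\begin{claim}\label{clm:traces}
If $k$ parts have pairwise distinct traces on a container $M$, then there is a $k$-ladder.
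\end{claim}

\begin{proof}
Order these parts as $X_1,\dots,X_k$ by nondecreasing size of their traces, and put $C_j=M\setminus N_H(X_j)$. Then $X_j$ has no neighbor in $C_j$. For $i>j$, the trace of $X_i$ is not contained in that of $X_j$, so $X_i$ has a neighbor in $C_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:containers}]
The maximal containers are the maximal independent sets of the subgraph of $H$ induced by the large parts. (If no part is large, the only container is empty.) List them using Proposition~\ref{prop:mis}, stopping if more than $2^{k-1}$ appear, and compute the traces of all parts on each. If there are more than $2^{k-1}$ maximal containers, or one of them has at least $k$ distinct traces, then the proof of Claim~\ref{clm:maximal} or Claim~\ref{clm:traces} constructs a $k$-ladder. Claim~\ref{clm:ladder} turns it into a witness.

Otherwise let $\CC$ consist of all sets $M\setminus T$, where $M$ is a maximal container and $T$ is a possibly empty union of traces on $M$. Then $|\CC|\le2^{k-1}\cdot2^{k-1}\le4^k$. Given an independent set $S$ of $H$, extend its set of large parts to a maximal container $M$. The set
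\[
M\setminus\bigcup_{X\in S}N_H(X)
\]
belongs to $\CC$ and fits $S$. Apart from Claim~\ref{clm:ladder}, all the steps work on $H$ alone and take time $2^{\OO(k)}$.
\end{proof}

\subsection{The Algorithm: Proof of Theorem~\ref{thm:main}}\label{sec:algorithm}

The algorithm has two components. The first shrinks the graph, and the second solves the problem on small graphs.

\begin{lemma}\label{lem:shrink}
Given outcome~(ii) of Theorem~\ref{thm:structure}, in time $2^{\OO(k^2)}(n+m)$ one can compute at most $4^{k^2}$ induced subgraphs of $G$, each with $2^{\OO(k)}$ vertices, such that if $G$ has a $k$-table, then so does one of them.
\end{lemma}

\begin{lemma}\label{lem:small}
Given a graph on $n'$ vertices, in time $2^{\OO(k^2)}(n')^{2k+\OO(1)}$ one can find a $k$-witness or decide that there is none.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:structure}. In outcome~(i) we are done. In outcome~(ii), run Lemma~\ref{lem:small} on each subgraph given by Lemma~\ref{lem:shrink}. These runs take total time
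\[
4^{k^2}\cdot2^{\OO(k^2)}\cdot\bigl(2^{\OO(k)}\bigr)^{2k+\OO(1)}=2^{\OO(k^2)}.
\]
If one of them finds a witness, extend it by Observation~\ref{obs:extend}. Otherwise $G$ has no $k$-table, and we answer no.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Try all $(n')^k$ sequences $(x_1,\dots,x_k)$ of vertices. For a fixed sequence, let $\F_j$ be the family of independent sets of size at most $k$ that contain $x_j$ and contain a neighbor of every $x_i$ with $i>j$. It has at most $(n')^k$ members, and we list them by brute force. For each function $\phi$ given by Proposition~\ref{prop:hash} with $s=k^2$, set $\RR_0=\{\emptyset\}$ and compute
\[
\RR_j=\{R\cup\phi(Q): R\in\RR_{j-1},\ Q\in\F_j,\ R\cap\phi(Q)=\emptyset\}\qquad(j\in[k]).
\]
Each $\RR_j$ is a family of subsets of $[k^2]$, so the total time is as claimed.

If $\RR_k\ne\emptyset$, we trace back sets $Q_j\in\F_j$ with pairwise disjoint images. They are pairwise disjoint and hence form a witness. Conversely, suppose that the graph has a $k$-table. Take its diagonal as the sequence, and take $\phi$ injective on its entries. Column $j$ belongs to $\F_j$ and the columns have disjoint images, so $\RR_k\neq\emptyset$.
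\end{proof}

It remains to prove Lemma~\ref{lem:shrink}. Let $p=|\PP|$, and let $G_0$ be the spanning subgraph of $G$ formed by the light edges. Its maximum degree is at most $D=k^2p$. Put $\mu=k^2(D+1)^2+1$. All of $p$, $D$ and $\mu$ are $2^{\OO(k)}$.

\medskip
\noindent\textbf{Description of the algorithm.}
We produce one subgraph for each tuple $(C_1,\dots,C_k)\in\CC^k$. Fix a tuple, and let $U_j\subseteq V(G)$ be the union of the parts in $C_j$. For $i\in[k]$ and $J\subseteq[i-1]$, call $v$ an \emph{$(i,J)$-center} if $v\in U_i$ and $v$ has pairwise distinct light neighbors $u_j\in U_j$, one for each $j\in J$. Starting with $K=\emptyset$, do the following.
\begin{enumerate}
\item Add to $K$ every vertex whose part is not large, and all light neighbors of such vertices.
\item For each $i\in[k]$, each $J\subseteq[i-1]$ and each part $A$, add to $K$ any $\mu$ of the $(i,J)$-centers in $A$, or all of them if there are fewer.
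\item Set $W=K$. For each $x\in K$ and each part $A$, add to $W$ any $k^3+1$ vertices of $N_G(x)\cap A$, or all of them if there are fewer. Output $G[W]$.
\end{enumerate}

Say that a table \emph{respects} the tuple if, for each $j$, the container $C_j$ fits the set of parts that meet column $j$. This set of parts is independent in $H$ by (T3).

\begin{claim}\label{clm:diagonal}
If some $k$-table respects the tuple, then some $k$-table has its whole diagonal in $K$.
\end{claim}

\begin{proof}
Among the tables that respect the tuple, take one with the most diagonal entries in $K$. Suppose that $x=w_{i,i}\notin K$. Let $A$ be the part of $x$, and let
\[
J=\{j<i:\text{the edge }xw_{i,j}\text{ is light}\}.
\]
By Step~1, the vertex $x$ and all its light neighbors lie in large parts. As the table respects the tuple, we get $x\in U_i$ and $w_{i,j}\in U_j$ for $j\in J$. With (T2), this shows that $x$ is an $(i,J)$-center. Since $x\notin K$, Step~2 added $\mu$ other $(i,J)$-centers of $A$.

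At most $k^2(1+D+D^2)<\mu$ vertices are within distance two in $G_0$ of an entry of the table. So there is an $(i,J)$-center $u_i\in A\cap K$ at distance at least three in $G_0$ from every entry. Let $u_j\in U_j$, for $j\in J$, be distinct light neighbors of $u_i$. For every $j\in J\cup\{i\}$, the vertex $u_j$ is neither an entry nor a light neighbor of an entry. Replace the content of the cell $(i,j)$ by $u_j$ for all $j\in J\cup\{i\}$, and keep all other cells. We check that the result is a table.

Condition (T1) is affected only in row $i$. For $j\in J$, the vertex $u_j$ is adjacent to $u_i$ by its choice. For $j\in[i-1]\setminus J$, the edge $xw_{i,j}$ is not light. Hence $w_{i,j}$ is complete to $A$ and is adjacent to $u_i$.

Condition (T2) holds because the new entries differ from each other and from all old entries.

For (T3), note that each column $j\in J\cup\{i\}$ receives just one new entry, namely $u_j$. Let $y$ be an old entry of this column, and let $S_j$ be the set of parts that met the column before the change. The parts of $y$ and $u_j$ both belong to $S_j\cup C_j$, which is independent in $H$. So an edge $yu_j$ would be light, and we have excluded this.

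Finally, all parts that meet the new column $j$ belong to $S_j\cup C_j$, so $C_j$ still fits them. The new table therefore respects the tuple and has one more diagonal entry in $K$, a contradiction.
\end{proof}

\begin{claim}\label{clm:rest}
If some $k$-table has its whole diagonal in $K$, then $G[W]$ has a $k$-table.
\end{claim}

\begin{proof}
Among the tables with diagonal in $K$, take one with the most cells whose entry is in $W$. Suppose that $w_{i,j}\notin W$, so that $j<i$, and let $A$ be its part. Step~3 left out the neighbor $w_{i,j}$ of $w_{i,i}$. So it added a set $Y$ of $k^3+1$ neighbors of $w_{i,i}$ in $A$.

Let $U$ be the set of all entries, and let $Q$ be the set of entries in the other cells of column $j$. No vertex of $Q$ is adjacent to $w_{i,j}$, so none lies in a part adjacent to $A$. Observation~\ref{obs:fresh} gives a vertex of $Y\setminus U$ with no neighbor in $Q$. Writing it in the cell $(i,j)$ preserves (T1)--(T3) and the diagonal. This contradicts the choice of the table.
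\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
There are at most $4^{k^2}$ tuples. By Theorem~\ref{thm:structure}(ii), every $k$-table respects one of them. For that tuple, $G[W]$ has a $k$-table by Claims~\ref{clm:diagonal} and~\ref{clm:rest}. The sizes satisfy
\[
|K|\le k^3p(D+1)+k2^kp\mu,\qquad |W|\le|K|\bigl(1+p(k^3+1)\bigr)=2^{\OO(k)}.
\]
Testing whether $v$ is an $(i,J)$-center is a bipartite matching problem between $J$ and the light neighbors of $v$. It takes time $k^{\OO(1)}(1+|N(v)|)$. Hence each tuple is processed in time $2^{\OO(k)}(n+m)$.
\end{proof}

\section{Lower Bound for Partial Grundy Coloring on Bipartite Graphs}

In this section we prove Theorem~\ref{thm:lower} and Corollary~\ref{cor:lower}. The reduction passes through the following problem.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\rows

\textbf{Input:} An integer $q\ge3$, a bipartite graph $G'$ with sides $0$ and $1$ and maximum degree at most $3q$, and a partition of $V(G')$ into at most $q-3$ \emph{rows}. Each row has exactly $q$ vertices and lies within one side.

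\textbf{Question:} Does $G'$ have a proper coloring with $q$ colors in which every row receives all $q$ colors?
\end{minipage}}
\end{center}

We call such a coloring \emph{rainbow}.

\begin{lemma}\label{lem:sat-rows}
A $3$-CNF formula with $M\ge1$ clauses can be transformed in polynomial time into an equivalent instance of \rows with $q=\OO(\sqrt M)$.
\end{lemma}

\begin{lemma}\label{lem:rows-pgc}
An instance of \rows can be transformed in polynomial time into an equivalent instance $(G,k)$ of \pgc with $k<5q$, where $G$ is bipartite, has $\OO(k^2)$ vertices, and has maximum degree $k-1$.
\end{lemma}

Theorem~\ref{thm:lower} is the composition of these two lemmas. We derive its corollary before proving them.

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Part (b) is immediate from Theorem~\ref{thm:lower}. For (a), suppose that there is an algorithm with running time $2^{\OO(k^{2-\varepsilon})}n^{\OO(1)}$, where we may assume $\varepsilon<1$. By Theorem~\ref{thm:lower}, formulas with $M$ clauses can be solved in time $2^{\OO(M^{1-\varepsilon/2})}$. Given a formula on $N$ variables, apply Proposition~\ref{prop:sparse} with $\delta=\Theta(N^{-\varepsilon/(2c)})$. Each resulting formula has $\OO(N^{1+\varepsilon/2})$ clauses. Solving all of them takes time
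\[
2^{\OO\left(N^{1-\varepsilon/(2c)}+N^{1-\varepsilon^2/4}\right)},
\]
which contradicts the Weak ETH.
\end{proof}

\subsection{Arranging a Formula in Rows (Proof of Lemma~\ref{lem:sat-rows})}

After discarding tautologies and repeated literals and handling trivial formulas directly, we may assume that each clause has one to three literals, on distinct variables. As in Tovey~\cite{Tovey}, we replace the occurrences of each repeated variable by separate copies joined by a cycle of implications. This preserves satisfiability. The formula now has $N\le3M$ variables, each in at most three clauses. Put $g=\lceil\sqrt N\rceil$ and $q=40g$.

\medskip
\noindent\textbf{Lists.}
Each variable shares a clause with at most six others. So we can greedily split the variables into seven classes such that no clause has two variables of one class. Cut these classes into \emph{groups} of size at most $g$, using at most $N/g+7\le8g$ groups in total. For a variable $v$ in group number $a$, define the colors of its literals by $\gamma(v)=2a-1$ and $\gamma(\neg v)=2a$. These colors lie in $[q]$.

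Take the incidence graph of the formula, in which every clause is adjacent to its variables. Give a variable $v$ the list $L(v)=\{\gamma(v),\gamma(\neg v)\}$, and give a clause $C$ the list $L(C)=\{\gamma(\lambda):\lambda\in C\}$.

\begin{claim}\label{clm:lists}
The formula is satisfiable if and only if the incidence graph has a proper coloring from these lists.
\end{claim}

\begin{proof}
Given a satisfying assignment, give each variable the color of its false literal, and give each clause the color of one of its true literals $\lambda$. The color of the clause differs from that of the variable of $\lambda$. It also differs from the colors of its other variables, which lie in other groups.

Given a list coloring, declare false the literal of each variable whose color that variable received. If a clause $C$ has color $\gamma(\lambda)$ with $\lambda\in C$, then the variable of $\lambda$ does not have this color. So $\lambda$ is true.
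\end{proof}

\noindent\textbf{Rows.}
Each color occurs in at most $g$ lists of variables and at most $3g$ lists of clauses. Hence each list meets fewer than $9g$ other lists of the same kind. We can therefore greedily distribute the variables among $9g$ sets $S_1,S_3,\dots,S_{18g-1}$, and the clauses among $9g$ sets $S_2,S_4,\dots,S_{18g}$, so that the lists within each set are pairwise disjoint. In particular, $|S_h|\le q$. Pad each $S_h$ to size exactly $q$ with new vertices whose list is $[q]$.

For each $h\in[18g]$, add a \emph{palette} $P_h=\{p_{h,1},\dots,p_{h,q}\}$. In addition to the edges of the incidence graph, join
\begin{itemize}
\item $p_{h,a}$ to $p_{h+1,b}$ for all $h<18g$ and all $a\ne b$;
\item $u\in S_h$ to $p_{h,a}$ for all $a\in[q]\setminus L(u)$.
\end{itemize}
This is the graph $G'$. Its rows are the sets $S_h$ and $P_h$, and there are $36g\le q-3$ of them. Side $0$ consists of the $S_h$ with $h$ odd and the $P_h$ with $h$ even, and the other rows form side $1$. Every edge joins the two sides. Palette vertices have degree at most $2(q-1)+q$, and all other vertices have degree at most $q+3$. So this is a valid instance of \rows.

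\medskip
\noindent\textbf{Correctness.}
A list coloring of the incidence graph gives distinct colors to the original vertices of each $S_h$, since their lists are disjoint. Give the remaining colors to the padding vertices of $S_h$, one each, and give color $a$ to every $p_{h,a}$. The result is a rainbow coloring.

Conversely, take a rainbow coloring. The palette $P_h$ shows all $q$ colors, and $p_{h+1,a}$ is adjacent to all of $P_h$ except $p_{h,a}$. So $p_{h+1,a}$ and $p_{h,a}$ have the same color. After renaming the colors, every $p_{h,a}$ has color $a$. Then every $u\in S_h$ has a color from $L(u)$. Claim~\ref{clm:lists} completes the proof. \qed

\subsection{Forcing the Rows to Be Rainbow (Proof of Lemma~\ref{lem:rows-pgc})}

Name the rows of $G'$ as $R_3,\dots,R_\ell$, so that $\ell\le q-1$. Put $t=4q$ and $k=t+\ell<5q$.

\medskip
\noindent\textbf{Construction.}
We obtain $G$ from $G'$ in four steps.
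\begin{enumerate}
\item For each side $\sigma\in\{0,1\}$, add a set of \emph{fillers} $F^\sigma=\{f^\sigma_a:q<a<k\}$ on side $\sigma$.
\item Add a row $R_1$ of $q$ vertices on side $0$ and make it complete to $F^1$. Add a row $R_2$ of $q$ vertices on side $1$ and make it complete to $F^0$.
\item For each $h\in[\ell]$, add a \emph{hub} $x_h$. If $R_h$ is on side $\sigma$, put $x_h$ on the other side and let
\[
N(x_h)=R_h\cup\{f^\sigma_a:q<a<t+h\}.
\]
\item For each $i\in[t]$, add a star with $i-1$ leaves as a new component.
\end{enumerate}
The graph $G$ is bipartite and has $\OO(k^2)$ vertices. The hub $x_h$ has degree $t+h-1$, and all other vertices have degree less than $t$. Indeed, a vertex of $G'$ has degree at most $3q+1$, a vertex of $R_1\cup R_2$ has degree $k-q=3q+\ell$, a filler has degree at most $q+\ell$, and a vertex of a star has degree at most $t-1$. In particular, the maximum degree is $k-1$.

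\medskip
\noindent\textbf{Correctness.}
Suppose that $G'$ has a rainbow coloring with color set $[q]$. Color each of $R_1$ and $R_2$ bijectively with $[q]$. Give color $a$ to $f^0_a$ and $f^1_a$, and color $t+h$ to $x_h$. In the $i$th star, give color $i$ to the center and colors $1,\dots,i-1$ to the leaves. This coloring is proper, and the colors on $N(x_h)$ are exactly $1,\dots,t+h-1$. So the centers of the stars and the hubs are dominators for all $k$ colors.

Conversely, suppose that $G$ has a $k$-witness $(Q_1,\dots,Q_k)$, and say that the vertices of $Q_i$ have color $i$. The dominator of a color above $t$ has degree at least $t$, so it is a hub. There are $\ell$ such colors and $\ell$ hubs. Hence every hub is the dominator of a color above $t$, and so every hub has neighbors of all colors in $[t]$.

The hub $x_1$ has exactly $t$ neighbors, so they have pairwise distinct colors from $[t]$. In particular, $R_1$ carries a set $\Sigma\subseteq[t]$ of exactly $q$ colors. As $F^1$ is complete to $R_1$, no vertex of $F^1$ has a color in $\Sigma$. Now let $R_h$ be a row on side $1$. Its hub has neighbors of all colors in $\Sigma$, and these neighbors must lie in $R_h$. Since $|R_h|=q$, the row is colored bijectively with $\Sigma$.

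This applies to $R_2$, so no vertex of $F^0$ has a color in $\Sigma$ either. The same argument now shows that every row on side $0$ is colored bijectively with $\Sigma$. The witness therefore induces a rainbow coloring of $G'$. With Observation~\ref{obs:extend}, this proves the lemma. \qed

\end{document}
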